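# Sharp convolution relations for quasi-Banach Wiener amalgam spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauhut's convolution theorem for amalgams with a $p$-Banach global component requires the local suprema of the kernel to be $p$-summable against a weight. We show that $p$-summability is needed only between the double cosets $QxQ$ of a unit neighbourhood. Inside each double coset, ordinary summability suffices. For $p<1$, on every non-IN group, the new kernel space is strictly larger than the sum of the kernel spaces of Rauhut and of van Velthoven–Voigtlaender, even when these carry their best possible weights. For $L^p$ with a submultiplicative weight, we characterize the positive convolution operators exactly. For arbitrary complex kernels our condition is necessary up to a logarithm, whose critical exponent we determine.

## 1. Setting and known results

Let $G$ be a locally compact group with left Haar measure $|\cdot|$ and modular function $\Delta$, so that $|\Omega x|=\Delta(x)|\Omega|$. We take $G$ to be $\sigma$-compact; see the end of Section 4 for general $G$. A *window* is an open, symmetric, relatively compact neighbourhood of $e$. Fix a window $Q$. The group is *IN* if it has a conjugation-invariant window.

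Measures are Radon measures, possibly unbounded, and functions are identified with densities. Put
$$M_UF(z)=\|F\|_{L^\infty(zU)},\qquad m_U\mu(z)=|\mu|(zU),\qquad A_x\mu=\mu*\delta_x .$$
For open $U$, the first two functions are lower semicontinuous.

As in [R], $Y$ is a complete solid function space that contains the indicators of compact sets and satisfies
$$\|f+g\|_Y^p\le\|f\|_Y^p+\|g\|_Y^p\qquad\text{for some }0<p\le1 .$$
The amalgams
$$W^\infty=W(L^\infty,Y),\qquad W^M=W(M,Y)$$
have quasi-norms $\|M_QF\|_Y$ and $\|m_Q\mu\|_Y$. We assume only that $W^\infty$ is right translation invariant. By [R, Lemma 2.1 and Theorem 2.3], both amalgams are then independent of the window, and $W^\infty$ embeds in $Y$ and in $W^M$.

A *weight* is a Borel function $\omega>0$ such that, for each window $U$,
$$\omega(axb)\le C_U\,\omega(x)\qquad(a,b\in U,\ x\in G).$$
Locally bounded submultiplicative functions are examples. We write $\|f\|_{L^p_\omega}=\|\omega f\|_p$. The two-sided amalgam $W^{\rm st}(L^p_\omega)$ consists of those $K$ for which $x\mapsto\|K\|_{L^\infty(QxQ)}$ lies in $L^p_\omega$. It is also independent of the window, because translations are bounded on $L^p_\omega$.

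The symbol $\hookrightarrow$ includes the quasi-norm estimate. Implicit constants may depend on the spaces, weights and windows, but not on points, functions or measures.

The best previous results that I know are the following.

1. **Rauhut** [R, Theorem 5.1], extending the Banach theory of [FG], proved
$$X*W(L^\infty,L^p_\omega)\hookrightarrow W^\infty,\qquad \omega(x)=\|A_x\|_{X\to X},\quad X\in\{W^M,W^\infty\}.$$
He also showed that $W(L^\infty,L^p)$ is a convolution algebra on IN groups. The abelian case is in [SW].

2. **Romero** [Ro, §2.4] treated translation invariant Banach spaces $Y$. He showed that $K$ acts on $W^\infty$ as soon as $\chi_Q*|K|\in W(L^\infty,L^1_\omega)$, where $\omega$ is an admissible weight dominating $\|A_x\|_{Y\to Y}$.

3. **Van Velthoven and Voigtlaender** [VV, §3.2] proved
$$W^\infty*W^{\rm st}(L^p_\omega)\hookrightarrow W^\infty \tag{1}$$
for translation invariant quasi-Banach $Y$, with $\omega$ a strong control weight for $Y$. Relation (1) is the convolution hypothesis in their notion of $L^p_\omega$-compatibility. They also give counterexamples, from Voigtlaender's thesis, showing that [R, Theorem 5.2] fails in general.

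## 2. New results

Put $N(x)=|QxQ|$. For a weight $\omega$, define three spaces by the quasi-norms
$$\|\nu\|_{\mathcal M^p_\omega}=\Big(\int_G\big(\omega(x)\,|\nu|(QxQ)\big)^p\,\frac{dx}{N(x)}\Big)^{1/p},$$
$$\|K\|_{\mathcal K^p_\omega}=\|M_QK\|_{\mathcal M^p_\omega},\qquad \|\nu\|_{\mathcal S^p_\omega}=\big\|\chi_Q*|\nu|\big\|_{\mathcal K^p_\omega}.$$
If $Q$ is a subgroup, the first is equivalent to the weighted $\ell^p$-norm of the masses of the double cosets. The passage from $\mathcal K$ to $\mathcal S$ is Romero's device.

Call a nonzero quasi-normed space $X$ of measures *admissible* if the following hold.

- If $\mu\in X$, then $|\mu|\in X$ with the same quasi-norm.
- For each window $U$, we have $\|\mu*\rho\|_X\le C_U\|\mu\|_X$ for all finitely supported probability measures $\rho$ on $U$.
- The number $w_X(x):=\|A_x\|_{X\to W^M}$ is finite for every $x$.

Both $W^M$ and $W^\infty$ are admissible (Section 4). We denote their weights by $w_M$ and $w_\infty$. Thus $w_M$ is Rauhut's first weight, and $w_\infty$ is dominated by each of his two weights.

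**Theorem 1.** For every admissible $X$,
$$X*\mathcal M^p_{w_X}\hookrightarrow W^M,\qquad X*\mathcal K^p_{w_X}\hookrightarrow W^\infty .$$
The two parts of Rauhut's theorem improve to
$$W(M,Y)*\mathcal K^p_{w_M}\hookrightarrow W(L^\infty,Y),\qquad W(L^\infty,Y)*\mathcal S^p_{w_\infty}\hookrightarrow W(L^\infty,Y).$$

The next theorem finds the best weights for the earlier kernel spaces, for every $Y$. It also shows that Theorem 1 contains the relations with these best weights.

**Theorem 2.** Let $\omega$ be a weight and let $X$ be admissible.

(a) $X*W(L^\infty,L^p_\omega)\hookrightarrow W^\infty$ if and only if $\omega\gtrsim w_X$.

(b) Relation (1) holds if and only if $\omega\gtrsim w_\infty N^{1-1/p}$.

(c) There are continuous inclusions
$$W(L^\infty,L^p_\omega)+W^{\rm st}\big(L^p_{\omega N^{1-1/p}}\big)\subset\mathcal K^p_\omega\subset\mathcal S^p_\omega .$$
The first is strict if and only if $p<1$ and $G$ is not IN.

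In Theorems 3 and 4, $Y=L^p_u$ with $u>0$ continuous and submultiplicative. We put
$$w=uN^{1/p-1},\qquad T_\nu\mu=\mu*\nu .$$

**Theorem 3 (exactness).** We have $w_M\asymp w_\infty\asymp w$. For every positive measure $\nu$ and every $K\in L^\infty_{\rm loc}$,
$$\|T_\nu\|_{W^M\to W^M}\asymp\|\nu\|_{\mathcal M^p_w},\qquad \|T_\nu\|_{W^\infty\to W^\infty}\asymp\|\nu\|_{\mathcal S^p_w},$$
$$\|T_{M_QK}\|_{W^M\to W^\infty}\asymp\|K\|_{\mathcal K^p_w}.$$
The space $\mathcal K^p_w$ is a convolution algebra. It contains every window-independent amalgam $W(L^\infty,Z)$, with $Z$ solid, for which $W^\infty*W(L^\infty,Z)\subset W^\infty$.

**Theorem 4 (arbitrary kernels).** Put $\Lambda=\log(e+N)$.

(a) Let $K\in L^\infty_{\rm loc}$ satisfy $\|\mu*K\|_{W^\infty}\le C_K\|\mu\|_{W^M}$ for all finitely supported $\mu$. Then
$$\|K\|_{\mathcal K^p_{w\Lambda^{-\gamma}}}\lesssim_\gamma C_K\qquad\text{for every }\gamma>1 .$$

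(b) For every $p<1$, this fails at $\gamma=1$ on $G=\mathbb Q_2\rtimes\mathbb Z$ with $u=1$, even for kernels that map all of $W^M$ boundedly into $W^\infty$.

**Corollary 5.** For $0<p<1$, the following are equivalent:

1. $G$ is IN.
2. $W(L^\infty,L^p)*W(L^\infty,L^p)\hookrightarrow W(L^\infty,L^p)$.
3. The relation asserted in [R, Theorem 5.2] holds for $Y=L^p$.

Theorems 1 and 2 hold for all $Y$. Maximality of the kernel spaces is claimed only for $Y=L^p_u$.

## 3. Double cosets

For a positive measure $\nu$, put $\nu^\natural(z)=\nu(QzQ)/N(z)$. By definition,
$$\|\nu\|_{\mathcal M^p_\omega}=\|\omega N^{1-1/p}\nu^\natural\|_p. \tag{2}$$

**Lemma 6.** Let $U$ be a window.

(a) $|UxU|\asymp N(x)$. In particular, $N$ is a weight.

(b) $\theta_U(x):=|U\cap xUx^{-1}|\asymp 1/N(x)$.

(c) For positive $\nu$,
$$m_U(\chi_U*\nu)(z)\lesssim\frac{\nu(UzU)}{N(z)}\lesssim m_{U^2}(\chi_{U^2}*\nu)(z).$$

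(d) $N$ is bounded if and only if $G$ is IN.

*Proof.* (a) Choose finite covers $U\subset\bigcup_j a_jQ$ and $U\subset\bigcup_k Qb_k$. Then $|UxU|\le\sum_{j,k}\Delta(b_k)N(x)$. Exchange $U$ and $Q$ for the reverse bound.

(b) Put
$$h_U(z,y)=(\chi_U*\delta_y)(zU)=|U\cap zUy^{-1}|.$$
This vanishes unless $z\in UyU$, and $\int h_U(z,y)\,dz=|U|^2$ by Fubini. If $z=ayb$ with $a,b\in U$, then
$$\begin{aligned}h_U(z,y)&=|a^{-1}U\cap ybUy^{-1}|\le\theta_{U^2}(y),\\ h_{U^2}(z,y)&=|a^{-1}U^2\cap ybU^2y^{-1}|\ge\theta_U(y).\end{aligned}\tag{3}$$
Integration in $z$ gives
$$|U|^2\le\theta_{U^2}(y)\,|UyU|,\qquad \theta_U(y)\,|UyU|\le|U^2|^2.$$
Every window contains the square of a window, so (b) follows from (a).

(c) Integrate (3) against $d\nu(y)$ over $UzU$. Use (b) and the fact that $N(y)\asymp N(z)$ there.

(d) If $U$ is invariant, then $|UxU|=|U^2|$.

For the converse we produce a central function, in the spirit of [M]. Suppose that $N$ is bounded. Since $\Delta(x)|Q|\le N(x)$, the group is unimodular. Hence conjugation defines a unitary representation $\pi$ on $L^2(G)$. By (b),
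$$\langle\pi(x)\chi_Q,\chi_Q\rangle=\theta_Q(x)\ge c>0.$$
The element $f$ of least norm in the closed convex hull of $\pi(G)\chi_Q$ is therefore invariant and nonzero. The function $\varphi(z)=\langle\delta_z*f,f\rangle$ is conjugation invariant and lies in $C_0(G)$. So $\{|\varphi|>\varphi(e)/2\}$ is an invariant window. ∎

Fix a window $V$ with $V^3\subset Q$. Choose a maximal family $(x_i)$ for which the sets $Vx_iV$ are pairwise disjoint. The family is countable, and the sets $D_i=V^2x_iV^2$ cover $G$.

**Lemma 7.** For every window $U$ and weight $\omega$,
$$\int\big(\omega(x)|\nu|(UxU)\big)^p\frac{dx}{N(x)}\lesssim\sum_i\big(\omega(x_i)|\nu|(D_i)\big)^p\lesssim\|\nu\|_{\mathcal M^p_\omega}^p .$$

*Proof.* Since $p\le1$,
$$|\nu|(UxU)^p\le\sum_i|\nu|(D_i)^p\chi_{UD_iU}(x).$$
On $UD_iU$ we have $\omega\asymp\omega(x_i)$ and $N\asymp|UD_iU|$. This gives the first inequality.

For $x\in Vx_iV$ we have $D_i\subset QxQ$, $\omega(x)\asymp\omega(x_i)$ and $N(x)\asymp|Vx_iV|$. Integration over these disjoint sets gives the second inequality. ∎

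Thus $\mathcal M^p_\omega$ is independent of $Q$, and left and right translations are bounded on it. Covering one window by finitely many left translates of another shows that $\mathcal K^p_\omega$ and $\mathcal S^p_\omega$ are independent of $Q$ too.

We record three elementary facts. For $\mu,\sigma\ge0$, Fubini's theorem gives
$$m_U(\mu*\sigma)=\mu*m_U\sigma,\qquad M_U(\mu*K)\le\mu*M_UK. \tag{4}$$
Integrating $|F|\chi_{yQ}\le M_QF(y)\chi_{yQ}$ in $y$ gives
$$|F|\le|Q|^{-1}\,(M_QF)*\chi_Q\quad\text{a.e.} \tag{5}$$
Finally, for a Borel set $\Omega$ and $0<r\le1$,
$$\Big(\int_\Omega M_QF\Big)^r\lesssim\int_{\Omega Q}(M_{Q^2}F)^r. \tag{6}$$
To prove (6), call the right side $I$. Since $M_QF(z)\le M_{Q^2}F(zq)$ for $q\in Q$, we have $\sup_\Omega(M_QF)^r\le I/|Q|$. Hence $\int_\Omega M_QF\le(I/|Q|)^{(1-r)/r}I$.

## 4. Proof of Theorem 1

If $\rho$ is a finitely supported probability measure on $U$, then pointwise
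$$m_Q(\mu*\rho)\le m_{QU}\mu,\qquad M_Q(F*\rho)\le\big(\sup\nolimits_U\Delta\big)M_{QU}F .$$
So $W^M$ and $W^\infty$ are admissible, although they need not be locally convex.

For any admissible $X$, the identity $A_{axb}=A_bA_xA_a$ shows that $w_X$ satisfies the inequality defining a weight. To ensure measurability, we may replace it by the equivalent lower semicontinuous function $x\mapsto\sup_{xQ}w_X$.

It suffices to treat positive measures and functions. The estimates then also give absolute convergence of all convolutions.

**Step 1: one double coset.** Let $\nu$ be a probability measure carried by $UxU$. We claim that
$$\|\mu*\nu\|_{W^M}\le C_U\,w_X(x)\,\|\mu\|_X. \tag{7}$$

The compact set $\overline Ux\overline U$ is covered by finitely many open sets $a_jxU^2$ with $a_j\in\overline U$. Partition $UxU$ into Borel sets $\Omega_j\subset a_jxU^2$, and put
$$\rho=\sum_j\nu(\Omega_j)\delta_{a_j}.$$
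Then
$$(\mu*\nu)(zQ)=\int\mu(zQy^{-1})\,d\nu(y)\le\sum_j\nu(\Omega_j)\,\mu(zQU^2x^{-1}a_j^{-1})=\big(A_x(\mu*\rho)\big)(zQU^2).$$
The number of points $a_j$ may be unbounded as $x$ varies. However, $\rho$ is always a probability measure on the fixed window $U^2$. Window independence and admissibility therefore give
$$\|\mu*\nu\|_{W^M}\lesssim w_X(x)\|\mu*\rho\|_X\lesssim w_X(x)\|\mu\|_X .$$

**Step 2: summation.** The $p$-triangle inequality extends to pointwise sums of countably many nonnegative functions $f_i$. Indeed, if $\sum\|f_i\|_Y^p<\infty$, the partial sums converge in $Y$, and by solidity their limit dominates each of them.

Split $\nu=\sum_i\nu_i$ with $\nu_i\ge0$ carried by $D_i$. By (7) and Lemma 7,
$$\|\mu*\nu\|_{W^M}^p\le\sum_i\|\mu*\nu_i\|_{W^M}^p\lesssim\|\mu\|_X^p\sum_i\big(w_X(x_i)\nu(D_i)\big)^p\lesssim\|\mu\|_X^p\,\|\nu\|^p_{\mathcal M^p_{w_X}}.$$

**Step 3: kernels in $\mathcal K$.** Put $H=M_{Q^2}K$. By (4), for all $q\in Q$,
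$$M_Q(\mu*K)(z)\le(\mu*M_QK)(z)\le(\mu*H)(zq).$$
Averaging over $q$ gives $M_Q(\mu*K)\le|Q|^{-1}m_Q(\mu*H)$. Now apply Step 2 with $\nu=H$, and use the window independence of $\mathcal K^p_{w_X}$.

**Step 4: kernels in $\mathcal S$.** As in [Ro], inequality (5) gives
$$|F|*|\nu|\le|Q|^{-1}(M_QF)*(\chi_Q*|\nu|).$$
Since $M_QM_QF\le M_{Q^2}F$, we have $\|M_QF\|_{W^\infty}\lesssim\|F\|_{W^\infty}$. Apply Step 3 with $X=W^\infty$. ∎

*Remark.* Theorem 1 does not need $\sigma$-compactness. The second inequality of Lemma 7 shows that a kernel of finite quasi-norm charges only countably many $D_i$. It is thus carried by an open $\sigma$-compact subgroup containing $Q$, and the pointwise estimates above can be made on each left coset of that subgroup.

## 5. Proof of Theorem 2

**The inclusions in (c).** Apply (6) with $\Omega=QxQ$, and then Fubini's theorem and Lemma 6(a):
$$\|K\|^p_{\mathcal K^p_\omega}\lesssim\int\frac{\omega(x)^p}{N(x)}\int_{QxQ^2}M_{Q^2}K(y)^p\,dy\,dx\lesssim\|M_{Q^2}K\|_{L^p_\omega}^p .$$
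This handles the one-sided amalgam. The two-sided amalgam is handled by (2) and the bound $(M_QK)^\natural(x)\le\|K\|_{L^\infty(Q^2xQ^2)}$.

The inclusion $\mathcal K^p_\omega\subset\mathcal S^p_\omega$ follows from (4), Lemma 7 and
$$\int_{QxQ}\chi_Q*M_QK\le|Q|\int_{Q^2xQ}M_QK .$$
Together with Theorem 1, these inclusions prove sufficiency in (a) and (b).

**Necessity in (a).** For $\mu\ge0$,
$$\mu*\chi_{xQ}(z)=\mu(zQx^{-1})=m_Q(A_x\mu)(z).$$
The kernel $\chi_{xQ}$ has quasi-norm $\asymp\omega(x)$ in $W(L^\infty,L^p_\omega)$. Since $W^\infty\hookrightarrow Y$, we obtain $w_X\lesssim\omega$.

**Necessity in (b).** By (5), (4) and Lemma 6(c),
$$m_Q(A_xF)\lesssim (M_QF)*m_Q(\chi_Q*\delta_x)\lesssim N(x)^{-1}\,(M_QF)*\chi_{QxQ}. \tag{8}$$
The kernel $\chi_{QxQ}$ has quasi-norm $\asymp\omega(x)N(x)^{1/p}$ in $W^{\rm st}(L^p_\omega)$. So (1) forces $w_\infty\lesssim\omega N^{1/p-1}$.

**Equality in (c).** If $p=1$, Fubini's theorem gives $\|K\|_{\mathcal K^1_\omega}\asymp\int\omega M_QK$. If $G$ is IN, then $N\asymp1$, and we use $\int_{QxQ}M_{Q^2}K\ge|Q|\,M_QK(x)$. In both cases $\mathcal K^p_\omega=W(L^\infty,L^p_\omega)$.

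**Strictness in (c).** Let $p<1$, and suppose that $G$ is not IN. Consider a maximal disjoint family of sets $y_jQ$ with $y_j\in Qx$. The sets $y_jQ^3$ cover $QxQ$, so the family has at least $N(x)/|Q^3|$ members.

Choose integers $n_k$ with $2^{-k}n_k^{1/p-1}\to\infty$. By Lemma 6(d), there are points $z_k$ with $N(z_k)\ge4^kn_k|Q^3|$. Let $\Omega_k\subset Qz_kQ$ be a union of $n_k$ disjoint left translates of $Q$, and put
$$K=\sum_kc_k\chi_{\Omega_k},\qquad c_k=\frac{2^{-k}}{n_k\,\omega(z_k)} .$$
The function $M_Q\chi_{\Omega_k}$ is carried by $Qz_kQ^2$ and has integral at most $n_k|Q^2|$. Hence $\|\chi_{\Omega_k}\|_{\mathcal K^p_\omega}\lesssim n_k\omega(z_k)$, and $K\in\mathcal K^p_\omega$.

Suppose that $K=K_1+K_2$. For each $k$, one of the following holds.

- $|K_1|\ge c_k/2$ a.e. on $\Omega_k$. Then $\|K_1\|_{W(L^\infty,L^p_\omega)}\gtrsim2^{-k}n_k^{1/p-1}$.
- $\|K_2\|_{L^\infty(\Omega_k)}\ge c_k/2$. Since $\Omega_k\subset Q^2zQ^2$ for all $z\in Qz_kQ$, the quasi-norm of $K_2$ in $W^{\rm st}(L^p_{\omega N^{1-1/p}})$ is $\gtrsim c_k\omega(z_k)N(z_k)\gtrsim2^k$.

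One alternative occurs infinitely often, so one of the two quasi-norms is infinite. ∎

## 6. Proofs of Theorem 3 and Corollary 5

**The weights.** Choose a maximal disjoint family of sets $y_jV$. The sets $y_jV^2$ cover $G$, and $y_jV^2\subset zQ$ for $z\in y_jV$. Thus every $\mu\ge0$ splits as $\sum_j\mu_j$, with $\mu_j\ge0$ carried by $y_jV^2$ and
$$\sum_j\big(u(y_j)\mu_j(G)\big)^p\lesssim\|\mu\|_{W^M}^p .$$
The function $m_Q(A_x\mu_j)$ has integral $|Q|\mu_j(G)$ and vanishes outside $y_jQxQ$. That set has measure $N(x)$, and $u\lesssim u(y_j)u(x)$ on it. Hölder's inequality gives
$$\|A_x\mu_j\|_{W^M}\lesssim u(y_j)\,\mu_j(G)\,u(x)N(x)^{1/p-1}.$$
Summing $p$-th powers yields $w_M\lesssim w$. Also $w_\infty\lesssim w_M$.

Conversely, for any $Y$, testing $A_x$ on $\chi_{Q^2}$ and using Lemma 6(c) gives
$$w_\infty(x)\gtrsim\|\chi_{QxQ}\|_Y/N(x). \tag{9}$$
For $Y=L^p_u$, the right side is $\asymp w(x)$.

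**The three equivalences.** The upper bounds for the operator norms follow from Theorem 1. For $\nu\ge0$, (2) and Lemma 6(c) give
$$\|\nu\|_{\mathcal M^p_w}=\|\nu^\natural\|_{L^p_u}\lesssim\|\chi_{Q^2}*\nu\|_{W^M}. \tag{10}$$
This proves the first lower bound and, with $\nu=M_QK$, the third.

For the second, let $H=\chi_Q*\nu$. For $a\in Q$,
$$H(a\,\cdot)=\chi_{a^{-1}Q}*\nu\le\chi_{Q^2}*\nu.$$
Hence $M_QH(azb)\le M_{Q^2}(\chi_{Q^2}*\nu)(z)$ for $a,b\in Q$. It follows that
$$\|\nu\|_{\mathcal S^p_w}=\|(M_QH)^\natural\|_{L^p_u}\lesssim\|\chi_{Q^2}*\nu\|_{W^\infty}.$$

**Algebra property and maximality.** Since $T_{\nu_1*\nu_2}=T_{\nu_2}T_{\nu_1}$ for positive measures, the first equivalence makes $\mathcal M^p_w$ a convolution algebra. By (4), $M_Q(K_1*K_2)\le M_QK_1*M_QK_2$. So $\mathcal K^p_w$ is an algebra too.

If $K\in W(L^\infty,Z)$, then $M_QK\in W(L^\infty,Z)$ by window independence. The hypothesis gives $\chi_{Q^2}*M_QK\in W^\infty$. By (10), $K\in\mathcal K^p_w$. ∎

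**Proof of Corollary 5.** By Theorems 2(a) and 3, statement 2 holds exactly when $N^{1/p-1}$ is bounded. By Lemma 6(d), this is equivalent to statement 1.

Statement 3 reads
$$W(L^\infty,L^p)*W^R\hookrightarrow W(L^\infty,L^p),\qquad \|K\|_{W^R}^p=\int\|K\|^p_{L^\infty(Qz)}\,dz .$$
On an IN group, $W^R=W(L^\infty,L^p)$, so statement 3 holds.

Conversely, $\|\chi_{Qx}\|^p_{W^R}\le|Q^2|\Delta(x)$. Moreover $\chi_{Q^2}*\chi_{Qx}\ge|Q|$ on $Qx$, so $M_Q(\chi_{Q^2}*\chi_{Qx})\ge|Q|$ on $QxQ$. Thus statement 3 implies $|Q|\le N\lesssim\Delta$. Being bounded below, $\Delta$ is identically $1$. Hence $N$ is bounded. ∎

## 7. Proof of Theorem 4

### Part (a)

We test $K$ on random signed sums of Dirac masses. The idea of random translates with random signs comes from Stein's maximal principle [S].

Put $P=Q^3$ and $U=P^2$, and let
$$c_j=\frac1{j\log^\gamma(e+j)}\qquad(j\ge1).$$
Let the $\xi_j$ be distributed according to normalized Haar measure on $U$, and let the $\varepsilon_j$ be uniform signs, all independent. Since $\sum c_j<\infty$, the measures
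$$\mu_n=\sum_{j\le n}\varepsilon_jc_j\delta_{\xi_j^{-1}}$$
are uniformly bounded in $W^M$.

For vectors $f_j$ in a normed space, $\|\sum\varepsilon_jf_j\|\ge\max_j\|f_j\|$ with probability at least $1/2$. To see this, pair the sign choices that differ only at a largest vector. Apply this in $L^\infty(zU)$ to $f_j=c_jK(\xi_j\,\cdot)$, whose norm is $c_jM_UK(\xi_jz)$. Fubini's theorem and monotone convergence give
$$\int u(z)^p\,\mathbb E\sup_j\big(c_jM_UK(\xi_jz)\big)^p\,dz\lesssim C_K^p. \tag{11}$$

Fix $z$, and put
$$s=\sup_{a\in P}M_PK(az)<\infty,\qquad Z_j=\min\{M_UK(\xi_jz),\,s\},\qquad m=\mathbb EZ_1 .$$
We claim that
$$(M_QK)^\natural(z)\lesssim m,\qquad s\le CN(z)\,m. \tag{12}$$

For the first bound, Lemma 6(c) gives
$$(M_QK)^\natural(z)\lesssim\int_{Q^2}\int_{Q^2}M_QK(a^{-1}zb)\,db\,da\lesssim\int_PM_PK(az)\,da .$$
The last integral is at most $|U|m$, because $Z_1\ge M_PK(\xi_1z)$ whenever $\xi_1\in P$.

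For the second bound, choose $a\in P$ with $M_PK(az)\ge s/2$. If $\xi_1\in a(P\cap zPz^{-1})\subset U$, then $azP\subset\xi_1zU$, so $Z_1\ge s/2$. By Lemma 6(b), this event has probability $\gtrsim1/N(z)$. This proves (12).

Suppose that $m>0$. The events $B_j=\{Z_j\ge jm/2\}$ are independent, and
$$\sum_{j\ge1}\mathbb P(B_j)=\mathbb E\lfloor2Z_1/m\rfloor\ge1 .$$
So some $B_j$ occurs with probability at least $1-e^{-1}$. When $B_j$ occurs, (12) forces $j\le2CN(z)$. Therefore
$$c_jZ_j\ge\frac{m}{2\log^\gamma(e+j)}\gtrsim m\,\Lambda(z)^{-\gamma}.$$
Using (12) again,
$$\mathbb E\sup_j\big(c_jM_UK(\xi_jz)\big)^p\gtrsim\big(\Lambda(z)^{-\gamma}(M_QK)^\natural(z)\big)^p .$$
This also holds when $m=0$, since the right side then vanishes. Insert it into (11) and use (2). ∎

### Part (b)

Give $G=\mathbb Q_2\rtimes\mathbb Z$ the law $(x,k)(y,l)=(x+2^ky,k+l)$. Take the compact open subgroup $Q=\mathbb Z_2\times\{0\}$ as window. Normalize $dx$ so that $\mathbb Z_2$ has measure $1$. Left Haar measure on level $k$ is then $2^k\,dx$. For $k\ge0$, the set $\mathbb Z_2\times\{k\}$ is a double coset, with $N=2^k$.

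On $\mathbb Z_2$, put $e_j=2^j\chi_{2^j\mathbb Z_2}$ and $d_j=e_j-e_{j-1}$. For a measure $\sigma$ on $\mathbb Z_2$, the sequence $\sigma*e_j$ is a martingale with $L^1$-norms at most $\|\sigma\|$. Burkholder's inequality [B] says that a transform of a martingale by coefficients bounded by $1$ has weak-$L^1$ quasi-norm at most a constant times the supremum of the martingale's $L^1$-norms. On a probability space, $L^{1,\infty}\hookrightarrow L^p$ for $p<1$. Thus, for finite sums,
$$\Big\|\sum_j\eta_j\,\sigma*d_j\Big\|_{L^p(\mathbb Z_2)}\le C_p\|\sigma\|\qquad(|\eta_j|\le1). \tag{13}$$

For $l\ge1$, let $n_l=2^l$ and
$$\kappa_l=\sum_{n_l/2<j\le n_l}\eta_jd_j .$$
We can choose the signs $\eta_j=\pm1$ so that $\|\kappa_l\|_1\ge n_l/4$. Indeed, the average of $|\kappa_l(x)|$ over all signs is at least $|d_j(x)|$ for each $j$ in the sum. The shells $2^{j-1}\mathbb Z_2\setminus2^j\mathbb Z_2$ are disjoint, and $|d_j|$ has integral $1/2$ over the $j$-th shell.

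Multiply the blocks $\kappa_l$ by independent random signs. Then (13) and Khintchine's inequality give
$$\Big\|\Big(\sum_l|\sigma*\kappa_l|^2\Big)^{1/2}\Big\|_p\lesssim\|\sigma\| .$$
Since $\sum_l l^{-2/(2-p)}<\infty$, Hölder's inequality in $l$ yields
$$\sum_l l^{-1}\|\sigma*\kappa_l\|_p^p\lesssim\|\sigma\|^p. \tag{14}$$

Define
$$K(x,n_l)=l^{-1/p}\,2^{-n_l/p}\,\kappa_l(x)\qquad(x\in\mathbb Z_2,\ l\ge1),$$
and $K=0$ elsewhere. This function is right $Q$-invariant. For $\sigma$ carried by $Q$, the left side of (14) is therefore exactly $\|\sigma*K\|_{W^\infty}^p$. In particular, taking $\sigma=\delta_e$ shows that $K$ is bounded.

Every $\mu\in W^M$ splits over the cosets of $Q$ as $\sum_i\delta_{y_i}*\sigma_i$, with $\|\mu\|^p_{W^M}=\sum_i\|\sigma_i\|^p$. Left invariance and the $p$-triangle inequality show that $T_K:W^M\to W^\infty$ is bounded. On the other hand,
$$\|K\|^p_{\mathcal K^p_{w/\Lambda}}=\sum_l\frac1l\Big(\frac{\|\kappa_l\|_1}{\log(e+2^{n_l})}\Big)^p\gtrsim\sum_l\frac1l=\infty .\qquad∎$$

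## 8. The $ax+b$ group

Let $G=\mathbb R^n\rtimes\mathbb R_+$, with law $(\xi,a)(y,b)=(\xi+ay,ab)$ and Haar measure $a^{-n-1}d\xi\,da$. For $x=(y,b)$, put
$$R=1+b+|y|,\qquad\tau=(1+b)^{n-1}R .$$
We have $(\xi,a)(y,b)(\eta,c)=(\xi+ay+ab\eta,abc)$. So $QxQ$ lies at heights $\asymp b$. Its horizontal sections lie in tubes of width $\asymp1+b$ and length $\asymp R$, and they contain such tubes when the height divided by $b$ is close to $1$. Hence
$$N(x)\asymp b^{-n}\tau,\qquad N(x^{-1})\asymp\tau .$$

### A concrete gain

Take $n=1$ and $Y=L^p$ with $p<1$. For $s>0$, let
$$K_s(y,b)=\frac{b^{s+1}}{b+|y|}\,\chi_{\{|y|\le1,\ b\le1\}} .$$
The function $M_QK_s$ is carried by a region $|y|,b\le C$, on which $N\asymp1/b$ and $M_QK_s\lesssim b^{s+1}/(b+|y|)$. The integrals of $K_s$ and $M_QK_s$ over $Q(y,b)Q$ are $\lesssim b^s\log(e+1/b)$, with a matching lower bound for small $|y|$ and $b$. Consequently
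$$\|K_s\|^p_{\mathcal K^p_w}\asymp\|K_s\|^p_{\mathcal M^p_w}\asymp\int_0^1b^{p(s+1-1/p)}\log^p(e+1/b)\,\frac{db}{b}.$$
By Theorem 1 and (10), $K_s$ acts on $W(L^\infty,L^p)$ exactly when $s>1/p-1$. Direct integration gives the ranges for the earlier spaces, taken with the best weights from Theorem 2.

| Kernel space | Contains $K_s$ exactly when | At $p=1/2$ |
|---|---|---|
| $W(L^\infty,L^p_w)$, as in [R] | $s>2/p-2$ | $s>2$ |
| $W^{\rm st}(L^p)$, as in [VV] | $s>1/p$ | $s>2$ |
| $\mathcal K^p_w$ | $s>1/p-1$ | $s>1$ |

### Rauhut's example

Let $0<r,q<\infty$, and let $v$ be a doubling density on $\mathbb R^n$ with
$$v(B(\xi,ta))\le Ct^\alpha v(B(\xi,a))\qquad(t\ge1).$$
Let $Y=L^{r,q}(v)$ have quasi-norm
$$\|F\|_Y=\Big(\int_0^\infty\|F(\cdot,a)\|_{L^r(v\,d\xi)}^q\,\frac{da}{a^{n+1}}\Big)^{1/q}.$$
By [R, §6], our assumptions hold with $p=\min(1,r,q)$, although $Y$ need not be translation invariant.

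**Proposition 8.** With $\bar r=\max(1,r)$,
$$w_\infty(y,b)\lesssim\omega(y,b):=b^{n(1-1/q)}R^{\alpha/r}\tau^{-1/\bar r}.$$
Hence $W^\infty*\mathcal S^p_\omega\hookrightarrow W^\infty$. If $n=1$, $r\le1$ and $v(\xi)=|\xi|^{\alpha-1}$ with $\alpha\ge1$, then $w_\infty\asymp\omega$.

*Proof.* Combine (8) with (6) if $r\le1$, and with Hölder's inequality if $r>1$. This gives
$$m_Q(A_xF)(z)^r\lesssim N(x)^{-r}\tau^{\bar r-1}\int_{zQx^{-1}Q^2}(M_{Q^2}F)^r .$$
If $z=(\zeta,t)$ and $(\xi,a)\in zQx^{-1}Q^2$, then $a\asymp t/b$ and $|\zeta-\xi|\lesssim aR$. By Fubini's theorem and doubling, integrating the last integral against $v(\zeta)\,d\zeta$ gives at most a constant times
$$R^\alpha\int_{a\asymp t/b}\int M_{Q^2}F(\xi,a)^r\,v(B(\xi,a))\,d\xi\,\frac{da}{a^{n+1}} .$$
There is a fixed window $U$ such that $M_{Q^2}F(\xi,a)\le M_UF(\zeta,t/b)$ whenever $\zeta\in B(\xi,a)$ and $a\asymp t/b$. The last expression is therefore
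$$\lesssim R^\alpha\int M_UF(\zeta,t/b)^r\,v(\zeta)\,d\zeta .$$
Take $r$-th roots and then the $L^q(t^{-n-1}dt)$ quasi-norm. The result is
$$w_\infty(x)\lesssim N(x)^{-1}\tau^{(\bar r-1)/r}R^{\alpha/r}b^{-n/q}\asymp\omega(x).$$

In the stated special case, $\|\chi_{QxQ}\|_Y\gtrsim b^{-1/q}R^{\alpha/r}$ and $N(x)\asymp R/b$. So (9) gives the reverse bound. ∎

This also corrects the last relation of [R, §6], as printed in the arXiv version. The weight given there tends to $0$ along $(0,b)$ as $b\to0$. That is impossible for $v=1$ and $r=q=1$, where $w_\infty\asymp1$.
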